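# A Short Proof of the Size-One Theorem for Heteroskedasticity and Autocorrelation Robust Tests, with an Application to Trend Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the main theorem of Pötscher and Preinerstorfer (2019), which provides a condition under which a robust F-type test has size one for every critical value. The proof compares the test statistic with a ratio of residual sums of squares and then applies Markov's inequality. It also yields an explicit bound on the null rejection probability at every covariance matrix. We further give direct proofs of the principal consequences for stationary errors and for trend tests, partly under weaker assumptions.

## 1 Introduction

Tests that correct for heteroskedasticity or autocorrelation, such as those of Newey and West (1987), Andrews (1991), or Kiefer et al. (2000), can reject a true null hypothesis far too often. Preinerstorfer and Pötscher (2016) traced this to a concentration effect: as the error covariance matrix approaches a singular matrix, the distribution of the data collapses onto a subspace. Pötscher and Preinerstorfer (2018) associated a collection $\mathbb J$ of subspaces with every covariance model, and used it to give sufficient conditions for size control. The central result of Pötscher and Preinerstorfer (2019), their Theorem 3.1, goes in the other direction: if a member of $\mathbb J$ lies in the column space of the design matrix, then size equals one for every critical value. We refer to these three papers as PP16, PP18, and PP19.

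The proof in PP19, the only one known to us for general covariance models, has three stages. It constructs an auxiliary covariance model whose concentration spaces are the members of $\mathbb J$ (Lemma A.1 there). It shows, with an argument from PP18, that the change of model preserves rejection probabilities (Lemma A.3 there). It then applies Corollary 5.17 of PP16, which rests on the concentration theory of that paper. The last stage is delicate, because the limiting distribution is supported where the covariance estimator is singular and the test statistic is zero by convention.

In the present paper all three stages are avoided. We show that one plus the test statistic is, almost everywhere, at least a fixed multiple of the ratio of the restricted to the unrestricted residual sum of squares. Markov's inequality and the boundedness of the normal density show that this ratio is large with high probability whenever the ratio of the two expectations is large. The condition on $\mathbb J$ says that the latter ratio is unbounded, and the theorem follows. No limit of distributions is taken, and no result from PP16, PP18, or PP19 is used. Read in the opposite direction, the same estimate proves the characterization of size-controllability in Corollary 3.3 of PP19.

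The intuition is not new. That the numerator of the statistic remains nondegenerate while the denominator collapses is explained for the location model in Section 3.1 of PP16; for earlier work on the uncorrected F-test see Krämer et al. (1990). Bounding a quadratic form through the largest eigenvalue of the covariance estimator is standard and, as we recall, also enters the proof in PP16. Lemma A.1 below is a routine estimate. Our contribution is the observation that a global comparison inequality reduces the theorem to a statement about two expectations.

Section 2 describes the setting. Section 3.1 states the main theorem, and Section 3.2 treats stationary errors. Section 4 concerns trend tests. Proofs are collected in the appendices. The complete proof of the main theorem consists of Lemma A.1 and the three short steps that follow it.

## 2 Framework

### 2.1 Model and notation

The setting is that of PP19. We observe $\mathbf Y=X\beta+\mathbf U$, where $X$ is a nonrandom $n\times k$ matrix of rank $k$ and $1\le k<n$. The error $\mathbf U$ is $N(0,\sigma^2\Sigma)$, with $0<\sigma^2<\infty$ and $\Sigma\in\mathfrak C$. The *covariance model* $\mathfrak C$ is a nonempty set of symmetric positive definite matrices. The null hypothesis is $R\beta=r$, where $R$ is $q\times k$ of rank $q\ge1$. Put
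$$
\mathfrak M=\operatorname{span}(X),\qquad \mathfrak M_0=\{X\beta:R\beta=r\},\qquad \mathcal L=\mathfrak M_0^{lin}=\{X\beta:R\beta=0\}.
$$
Let $M$ and $M_0$ be the orthogonal projections onto $\mathfrak M^\perp$ and $\mathcal L^\perp$, respectively. Since $\mathcal L\subseteq\mathfrak M$, we have $MM_0=M_0M=M$.

We write $P_{\mu,\Phi}$ for $N(\mu,\Phi)$, and $\hat\beta(y)=(X'X)^{-1}X'y$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the Frobenius norm of a matrix. The size of a test is the supremum of its rejection probability under $P_{\mu_0,\sigma^2\Sigma}$ over $\mu_0\in\mathfrak M_0$, $\sigma^2>0$, and $\Sigma\in\mathfrak C$.

### 2.2 Test statistics

The following is Assumption 1 of PP19.

**Assumption 1.** The set $N\subseteq\mathbb R^n$ is closed and has Lebesgue measure zero. On its complement, $\check\beta$ and $\check\Omega$ are continuous maps into $\mathbb R^k$ and into the symmetric $q\times q$ matrices, respectively, and $\check\Omega$ is nonsingular almost everywhere. For $y\notin N$, $\delta\ne0$, and $\eta\in\mathbb R^k$, we have $\delta y+X\eta\notin N$ and
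$$
\check\beta(\delta y+X\eta)=\delta\check\beta(y)+\eta,\qquad \check\Omega(\delta y+X\eta)=\delta^2\check\Omega(y).
$$

Let $N^*=N\cup\{y\notin N:\det\check\Omega(y)=0\}$. By Assumption 1 this is a closed null set, invariant under the maps $y\mapsto\delta y+X\eta$. The associated *nonsphericity-corrected F-type statistic* is
$$
T(y)=(R\check\beta(y)-r)'\check\Omega^{-1}(y)(R\check\beta(y)-r)\quad\text{for }y\notin N^*, \tag{1}
$$
with $T=0$ on $N^*$. The test rejects when $T\ge C$. For $\mu_0\in\mathfrak M_0$, equivariance gives
$$
T(\mu_0+u)=(R\check\beta(u))'\check\Omega^{-1}(u)R\check\beta(u)\quad\text{for }u\notin N^*. \tag{2}
$$
In particular, null rejection probabilities depend neither on $\mu_0$ nor on $\sigma^2$.

## 3 Results on the size of F-type tests

### 3.1 General covariance models

**Definition 3.1** (PP18). Put $\mathcal L(\Sigma)=M_0\Sigma M_0/\|M_0\Sigma M_0\|$. The collection $\mathbb J(\mathcal L,\mathfrak C)$ consists of the spaces $\operatorname{span}(\bar\Sigma)$, where $\bar\Sigma$ lies in the closure of $\{\mathcal L(\Sigma):\Sigma\in\mathfrak C\}$ and has rank less than $n-\dim\mathcal L$.

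The quantity that drives our proof is
$$
\psi(\Sigma)=\frac{\operatorname{tr}(M\Sigma)}{\operatorname{tr}(M_0\Sigma)}=\frac{\mathbb E\|M\mathbf U\|^2}{\mathbb E\|M_0\mathbf U\|^2}. \tag{3}
$$
Under the null hypothesis, this is the expected residual sum of squares divided by the expected restricted residual sum of squares. Part 2 of the next result is Theorem 3.1 of PP19, and Part 1 is a quantitative version of it.

**Theorem 3.1.** *Let $T$ be given by (1), where Assumption 1 holds with $N=\emptyset$ and $\check\Omega$ is nonnegative definite everywhere. Let $\mu_0\in\mathfrak M_0$ and $0<\sigma^2<\infty$.*

1. *There is a constant $K$, depending only on $X$, $R$, $\check\beta$, and $\check\Omega$, such that for all positive definite $\Sigma$ and all $C\ge0$,*
$$
P_{\mu_0,\sigma^2\Sigma}(T<C)\le K\,\big[(1+C)\,\psi(\Sigma)\big]^{1/3}. \tag{4}
$$
2. *If $\mathfrak C$ is a covariance model and some $\mathcal S\in\mathbb J(\mathcal L,\mathfrak C)$ is contained in $\operatorname{span}(X)$, then*
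$$
\sup_{\Sigma\in\mathfrak C}P_{\mu_0,\sigma^2\Sigma}(T\ge C)=1\quad\text{for all }C\in\mathbb R. \tag{5}
$$

The equivalence of (a) and (c) below is Corollary 3.3 of PP19, where the implication from (a) to (c) is taken from PP18.

**Corollary 3.2.** *Let $T$ be as in Theorem 3.1, and suppose $N^*=\operatorname{span}(X)$. Then the following are equivalent:*

*(a) No member of $\mathbb J(\mathcal L,\mathfrak C)$ is contained in $\operatorname{span}(X)$.*

*(b) $\inf_{\Sigma\in\mathfrak C}\psi(\Sigma)>0$.*

*(c) For each $\alpha\in(0,1)$, some real critical value gives a test of size at most $\alpha$.*

**Remark 3.3.** *(Heteroskedasticity)* Over all positive definite diagonal matrices, the infimum of $\psi$ is the minimum of $M_{ii}/(M_0)_{ii}$ over those $i$ with $(M_0)_{ii}>0$. Condition (b) then says that no standard basis vector lies in $\mathfrak M\setminus\mathcal L$. This is the condition obtained by Pötscher and Preinerstorfer (2021) for the uncorrected F-statistic. Pötscher and Preinerstorfer (2024) obtain it for the usual heteroskedasticity robust statistics with $q=1$, without requiring $N^*=\operatorname{span}(X)$.

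### 3.2 Covariance models generated by stationary errors

Let $\mathfrak F$ be a set of spectral densities on $[-\pi,\pi]$, each even and with integral one. We now take $\mathfrak C=\{\Sigma(f):f\in\mathfrak F\}$, where $\Sigma(f)$ has entries $\int\cos((j-l)\omega)f(\omega)\,d\omega$. Let $\mathfrak F_{\mathrm{AR}(2)}$ consist of the normalized spectral densities of stationary autoregressions of order at most two. Let $\mathfrak F^{ext}_{\mathrm{AR}(2)}$ consist of the convex combinations of one such density with the constant $1/(2\pi)$.

For an integer $s\ge0$, let $E_s(\omega)$ be the $n\times2$ matrix with rows $(j^s\cos j\omega,\ j^s\sin j\omega)$, $j=1,\dots,n$. Let $\rho(\gamma)$ be the smallest $s$ with $M_0E_s(\gamma)\ne0$; it is finite, as shown in Appendix B. The relevant condition on a frequency $\gamma\in[0,\pi]$ is
$$
\operatorname{span}(E_{\rho(\gamma)}(\gamma))\subseteq\operatorname{span}(X). \tag{6}
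$$

**Theorem 3.4.** *Suppose $\mathfrak F\supseteq\mathfrak F_{\mathrm{AR}(2)}$. Then $\inf_{f\in\mathfrak F}\psi(\Sigma(f))=0$ if and only if some $\gamma\in[0,\pi]$ satisfies (6). In that case (5) holds for every $T$ as in Theorem 3.1.*

The last assertion is the size statement in Theorem 3.10 of PP19. Combined with Corollary 3.2, the theorem also gives the converse from PP18 when $N^*=\operatorname{span}(X)$. In our proof, a Taylor expansion replaces the description of $\mathbb J$ through differencing operators and limits of spectral measures.

We next allow $N\ne\emptyset$ and indefinite $\check\Omega$. Let $\mathbf x$ and $\mathbf G$ be independent standard normal vectors of dimensions $2$ and $n$. For a nonsingular $n\times n$ matrix $D$ define, almost surely,
$$
\xi_{\gamma,D}=\big(R\hat\beta(E_{\rho(\gamma)}(\gamma)\mathbf x)\big)'\,\check\Omega^{-1}(D\mathbf G)\,R\hat\beta(E_{\rho(\gamma)}(\gamma)\mathbf x).
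$$
Let $B$ be the $n\times n$ lag matrix, with ones on the first subdiagonal and zeros elsewhere, and put
$$
D_\gamma=\begin{cases}(I_n-\cos(\gamma)B)^{-1}&\text{if }\gamma\in\{0,\pi\}\text{ and }\rho(\gamma)=0,\\ (I_n-2\cos(\gamma)B+B^2)^{-1}&\text{otherwise.}\end{cases}
$$

**Theorem 3.5.** *Let $T$ be given by (1) under Assumption 1, and let $\gamma\in[0,\pi]$ satisfy (6). For all $C\in\mathbb R$, $\mu_0\in\mathfrak M_0$, and $\sigma^2>0$, the inequalities*
$$
P_{0,DD'}(\check\Omega\text{ is nonnegative definite})\le\Pr(\xi_{\gamma,D}>0)\le\sup_{f\in\mathfrak F}P_{\mu_0,\sigma^2\Sigma(f)}(T\ge C) \tag{7}
$$
*hold in each of the following cases:*

1. *$\mathfrak F\supseteq\mathfrak F^{ext}_{\mathrm{AR}(2)}$ and $D=I_n$.*
2. *$\mathfrak F\supseteq\mathfrak F_{\mathrm{AR}(2)}$ and $D=D_\gamma$.*

**Remark 3.6.** (i) Theorem 3.12 of PP19 assumes in addition that $v'\check\Omega^{-1}v\ne0$ almost everywhere, for each $v\neq0$. Since $R\hat\beta(E_{\rho(\gamma)}(\gamma)\mathbf x)\neq0$ almost surely, Fubini's theorem then gives $\Pr(\xi_{\gamma,I_n}=0)=0$. The middle term of (7) in Part 1 thus equals their bound $K(\gamma)=\Pr(\xi_{\gamma,I_n}\ge0)$, and their theorem follows.

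(ii) By Part 2, size is one under $\mathfrak F\supseteq\mathfrak F_{\mathrm{AR}(2)}$ and (6) whenever $\check\Omega$ is nonnegative definite almost everywhere. For $N\ne\emptyset$, PP19 requires the larger set $\mathfrak F^{ext}_{\mathrm{AR}(2)}$, apart from the AR(1) cases in Remarks 5.3 and 5.14 there. This improvement appears to be new.

## 4 Consequences for tests on deterministic trends

**Assumption 2.** One of the following holds.

(a) For some $k_F\le k$ and all $i\le k_F$, the $i$-th column of $X$ is $(1^{i-1},\dots,n^{i-1})'$, and the first $k_F$ columns of $R$ are not all zero.

(b) For some $\omega\in(0,\pi)$, the first two columns of $X$ form $E_0(\omega)$, and the first two columns of $R$ are not both zero.

**Corollary 4.1.** *Under Assumption 2, condition (6) holds with $\gamma=0$ in case (a) and with $\gamma=\omega$ in case (b). If, in addition, $\mathfrak F\supseteq\mathfrak F_{\mathrm{AR}(2)}$, Assumption 1 holds, and $\check\Omega$ is nonnegative definite almost everywhere, then (5) holds.*

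This contains Theorems 5.1 and 5.12 of PP19. Appendix D of PP19 verifies Assumption 1 and nonnegative definiteness for statistics of Andrews and Monahan (1992), Vogelsang (1998), and Bunzel and Vogelsang (2005). Given those verifications, the size-one conclusions in Corollaries 5.6 and 5.8–5.10 of PP19 already hold when $\mathfrak F\supseteq\mathfrak F_{\mathrm{AR}(2)}$. [The data-driven critical value in the last of these takes finitely many values, so it can be bounded by a constant.]

## Appendix A: Proofs for Section 3.1

**Lemma A.1.** *Let $\mathbf V$ be a centered Gaussian $n$-vector with $\mathbb E\|\mathbf V\|^2>0$. Let $\mathbf W$ be any random vector on the same probability space with $0<\mathbb E\|\mathbf W\|^2<\infty$. Then*
$$
\Pr(\|\mathbf V\|\le\|\mathbf W\|)\le2\left(n\,\mathbb E\|\mathbf W\|^2/\mathbb E\|\mathbf V\|^2\right)^{1/3}.
$$

**Proof:** Put $s=(\mathbb E\|\mathbf V\|^2/n)^{1/2}$. Some coordinate $\mathbf v_i$ has variance at least $s^2$, and hence a density bounded by $1/(2s)$. For $t>0$, Markov's inequality gives
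$$
\Pr(\|\mathbf V\|\le\|\mathbf W\|)\le\Pr(|\mathbf v_i|\le ts)+\Pr(\|\mathbf W\|>ts)\le t+\frac{\mathbb E\|\mathbf W\|^2}{t^2s^2}.
$$
Take $t^3=\mathbb E\|\mathbf W\|^2/s^2$. ∎

**Proof of Theorem 3.1:**

*Step 1: A deterministic inequality.* Equivariance at $y=0$ gives $\check\Omega(0)=0$, $\check\beta(0)=0$, and $\check\beta(X\eta)=\eta$. Put
$$
g(u)=\|R\check\beta(u)\|^2+\|Mu\|^2.
$$
Both $g$ and $\check\Omega$ are continuous and homogeneous of degree two, with $g(u)=g(M_0u)$ and $\check\Omega(u)=\check\Omega(Mu)$. If $g(u)=0$, then $u=X\eta$ with $R\eta=0$, so $u\in\mathcal L$. Minimizing $g$ over the unit sphere of $\mathcal L^\perp$, and maximizing $\operatorname{tr}\check\Omega$ over that of $\mathfrak M^\perp$, we therefore obtain $a>0$ and $b\ge1$ with
$$
g(u)\ge a\|M_0u\|^2\quad\text{and}\quad\operatorname{tr}\check\Omega(u)\le b\|Mu\|^2\qquad\text{for all }u.
$$
For $u\notin N^*$, the eigenvalues of $\check\Omega(u)$ lie in $(0,\operatorname{tr}\check\Omega(u)]$. By (2), $\|R\check\beta(u)\|^2\le T(\mu_0+u)\operatorname{tr}\check\Omega(u)$, and hence
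$$
a\|M_0u\|^2\le g(u)\le b\,\big(1+T(\mu_0+u)\big)\|Mu\|^2. \tag{8}
$$

*Step 2: Proof of Part 1.* Let $\mathbf U\sim N(0,\sigma^2\Sigma)$. Since $\Sigma$ is positive definite, $\mathbf U\notin N^*$ almost surely. By (8), Lemma A.1, and (3),
$$
\Pr(T(\mu_0+\mathbf U)<C)\le\Pr\Big(\|M_0\mathbf U\|^2\le\tfrac ba(1+C)\|M\mathbf U\|^2\Big)\le2\Big[\tfrac{nb}{a}(1+C)\,\psi(\Sigma)\Big]^{1/3}.
$$

*Step 3: Proof of Part 2.* Choose $\Sigma_m\in\mathfrak C$ with $\mathcal L(\Sigma_m)\to\bar\Sigma$ and $\operatorname{span}(\bar\Sigma)=\mathcal S$. The matrix $\bar\Sigma$ is nonnegative definite with norm one, so $\operatorname{tr}\bar\Sigma>0$. Since $M_0MM_0=M$,
$$
\psi(\Sigma_m)=\frac{\operatorname{tr}(M\mathcal L(\Sigma_m))}{\operatorname{tr}\mathcal L(\Sigma_m)}\longrightarrow\frac{\operatorname{tr}(M\bar\Sigma)}{\operatorname{tr}\bar\Sigma}. \tag{9}
$$
The limit is zero, because $\mathcal S\subseteq\operatorname{span}(X)$ means $M\bar\Sigma=0$. Now (4) gives (5) for $C\ge0$, and monotonicity in $C$ gives it for $C<0$. ∎

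**Proof of Corollary 3.2:** Theorem 3.1 shows that (c) implies (a).

Suppose (b) fails. By compactness we can choose $\Sigma_m\in\mathfrak C$ with $\psi(\Sigma_m)\to0$ and $\mathcal L(\Sigma_m)\to\bar\Sigma$. By (9), $\|M\bar\Sigma^{1/2}\|^2=\operatorname{tr}(M\bar\Sigma)=0$. Hence $\operatorname{span}(\bar\Sigma)$ lies in $\mathfrak M\cap\mathcal L^\perp$, which has dimension $q<n-k+q=n-\dim\mathcal L$. So (a) fails.

Finally, suppose (b) holds. Since $N^*=\mathfrak M$, the matrix $\check\Omega$ is positive definite on the unit sphere of $\mathfrak M^\perp$. As in Step 1, there are $a',b'>0$ such that the smallest eigenvalue of $\check\Omega(u)$ is at least $a'\|Mu\|^2$, and $\|R\check\beta(u)\|^2\le b'\|M_0u\|^2$. Thus $T(\mu_0+u)\ge C>0$ implies $a'C\|Mu\|^2\le b'\|M_0u\|^2$. Lemma A.1 with $\mathbf V=M\mathbf U$ gives
$$
P_{\mu_0,\sigma^2\Sigma}(T\ge C)\le2\left[\frac{nb'}{a'C\,\psi(\Sigma)}\right]^{1/3}.
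$$
By (b), this tends to zero uniformly over $\mathfrak C$ as $C\to\infty$, which proves (c). ∎

## Appendix B: Proofs for Section 3.2

Let $Q$ be the orthogonal $2\times2$ matrix with rows $(0,1)$ and $(-1,0)$. The derivative of $E_s(\omega)$ is $E_{s+1}(\omega)Q$, so
$$
E_0(\gamma+t)=\sum_{s\ge0}\frac{t^s}{s!}E_s(\gamma)Q^s. \tag{10}
$$
If $M_0E_s(\gamma)$ vanished for all $s$, then every $v\in\mathcal L^\perp$ would satisfy $\sum_jv_j\cos j\omega=0$ for all $\omega$, forcing $v=0$. Since $\mathcal L\ne\mathbb R^n$, it follows that $\rho(\gamma)$ is finite.

The approximation of harmonic processes by AR(2) processes is used in Lemma G.2 of PP16, and the idea of approaching $\gamma$ through nearby frequencies occurs in the proof of Lemma 3.8 of PP19. The next lemma also records the error of approximation. It uses the classical parametrization by partial autocorrelations. Throughout, limits of random vectors hold for each realization unless stated otherwise.

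**Lemma B.1.** *For $0<\tau\le|\sin\omega|$ there is a random vector $\mathbf V(\omega,\tau)$, linear in $(\mathbf x,\mathbf G)$ and with covariance matrix $\Sigma(f)$ for some $f\in\mathfrak F_{\mathrm{AR}(2)}$, such that*
$$
\tau^{-1}\big(\mathbf V(\omega,\tau)-E_0(\omega)\mathbf x\big)\to(I_n-2\cos(\gamma)B+B^2)^{-1}\mathbf G
$$
*whenever $\omega\to\gamma$ and $\tau/\sin\omega\to0$. In particular, if $\sin\omega\ne0$, then $E_0(\omega)E_0(\omega)'$ is a limit of such covariance matrices.*

**Proof:** Put $c=\cos\omega$, $\theta=(1-\tau^2/\sin^2\omega)^{1/2}$, and $\mathbf w_j=\mathbf x_1\cos j\omega+\mathbf x_2\sin j\omega$. Starting from $\mathbf v_{-1}=\mathbf w_{-1}$ and $\mathbf v_0=\mathbf w_0$, define the coordinates of $\mathbf V$ by
$$
\mathbf v_j=c\mathbf v_{j-1}+\theta(c\mathbf v_{j-1}-\mathbf v_{j-2})+\tau\mathbf G_j,\qquad j=1,\dots,n.
$$
This autoregression is stable, since $0\le\theta<1$ and $|c|<1$.

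Suppose $\mathbf v_{j-1}$ and $\mathbf v_{j-2}$ have unit variances and covariance $c$, as is the case for $j=1$. Then the three summands are uncorrelated, with variances $c^2$, $\theta^2\sin^2\omega$, and $\tau^2$. These add up to one, and $\operatorname{Cov}(\mathbf v_j,\mathbf v_{j-1})=c$. Hence the process is stationary with unit variance.

The $\mathbf w_j$ satisfy the same recursion with $\theta=1$ and $\tau=0$. Therefore $\mathbf z_j=(\mathbf v_j-\mathbf w_j)/\tau$ satisfies $\mathbf z_{-1}=\mathbf z_0=0$ and
$$
\mathbf z_j=(1+\theta)c\,\mathbf z_{j-1}-\theta\mathbf z_{j-2}+\mathbf G_j-\tau^{-1}(1-\theta)(c\mathbf w_{j-1}-\mathbf w_{j-2}).
$$
We have $1-\theta\le\tau^2/\sin^2\omega$ and $|c\mathbf w_{j-1}-\mathbf w_{j-2}|\le|\sin\omega|\,\|\mathbf x\|$. So $\theta\to1$ and the last term tends to zero. Induction on $j$ gives the stated limit.

For the final claim, fix $\omega$ and let $\tau\to0$. Then $\mathbf V(\omega,\tau)\to E_0(\omega)\mathbf x$, and the covariance matrices converge by linearity. ∎

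**Proof of Theorem 3.4:** Since $\Sigma(f)=\int E_0(\omega)E_0(\omega)'f(\omega)\,d\omega$, we have
$$
\psi(\Sigma(f))=\frac{\int p(\omega)f(\omega)\,d\omega}{\int p_0(\omega)f(\omega)\,d\omega},\qquad p(\omega)=\|ME_0(\omega)\|^2,\quad p_0(\omega)=\|M_0E_0(\omega)\|^2.
$$
Both $M$ and $M_0$ annihilate the terms of (10) with $s<\rho(\gamma)$. Hence $p_0(\gamma+t)>0$ for small $t\ne0$, and
$$
\lim_{t\to0}\frac{p(\gamma+t)}{p_0(\gamma+t)}=\frac{\|ME_{\rho(\gamma)}(\gamma)\|^2}{\|M_0E_{\rho(\gamma)}(\gamma)\|^2}.
$$
This limit is zero exactly when (6) holds.

By Lemma B.1, $\inf_f\psi(\Sigma(f))\le p(\gamma+t)/p_0(\gamma+t)$ for small $t\ne0$. So the infimum is zero if some $\gamma$ satisfies (6), and (5) then follows from (4).

If no $\gamma$ satisfies (6), then each point of $[0,\pi]$ has a neighborhood on which $p\ge\varepsilon p_0$ for some $\varepsilon>0$. By compactness and evenness, one $\varepsilon>0$ works on all of $[-\pi,\pi]$. Then $\psi(\Sigma(f))\ge\varepsilon$ for all $f$. ∎

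The next proof separates a dominant component in $\operatorname{span}(X)$ from a nondegenerate remainder. This idea underlies Theorem 5.19 of PP16, and PP19 produces the remainder by adding white noise. For Part 2 we let the innovations of the autoregression produce it instead.

**Proof of Theorem 3.5:** Write $\rho=\rho(\gamma)$ and $\mathbf Z=E_\rho(\gamma)Q^\rho\mathbf x$. By (6), $\mathbf Z\in\mathfrak M$.

*Step 1: Construction of the errors.* For small $t>0$ we construct a centered Gaussian vector $\mathbf U_t$ whose covariance matrix is a positive multiple of some $\Sigma(f)$, $f\in\mathfrak F$, such that
$$
\mathbf U_t=\mathbf l_t+s_t\mathbf Z+\mathbf W_t,\qquad \mathbf l_t\in\mathcal L,\quad s_t\to\infty,\quad\mathbf W_t\to D\mathbf G\quad(t\downarrow0). \tag{11}
$$
By (10), there is $\mathbf l_t\in\mathcal L$ with
$$
t^{-\rho-1/2}E_0(\gamma+t)\mathbf x=\mathbf l_t+(t^{-1/2}/\rho!)\,\mathbf Z+O(t^{1/2}). \tag{12}
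$$
Note also that $|\sin(\gamma+t)|\ge t/2$ for small $t$.

For Part 1, let $\tilde{\mathbf V}$ be the vector of Lemma B.1 built from $\mathbf x$ and a copy of $\mathbf G$ independent of $(\mathbf x,\mathbf G)$. Set
$$
\mathbf U_t=t^{-\rho-1/2}\tilde{\mathbf V}(\gamma+t,t^{\rho+2})+\mathbf G.
$$
Its covariance matrix is a multiple of $\Sigma(f)$ for some $f\in\mathfrak F^{ext}_{\mathrm{AR}(2)}$. By Lemma B.1, the first summand differs from (12) by $O(t^{3/2})$, which gives (11).

For Part 2, suppose first that $\gamma\in(0,\pi)$ or $\rho\ge1$. Then $\tau=t^{\rho+1/2}$ satisfies $\tau/\sin(\gamma+t)\to0$. By Lemma B.1 and (12), $\mathbf U_t=\tau^{-1}\mathbf V(\gamma+t,\tau)$ satisfies (11).

In the remaining case, $\gamma\in\{0,\pi\}$ and $\rho=0$. Put $c=\cos\gamma\cos t$ and use the stationary AR(1) process $\mathbf u_0=\mathbf x_1/\sin t$, $\mathbf u_j=c\mathbf u_{j-1}+\mathbf G_j$. Then
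$$
\mathbf U_t=(c,\dots,c^n)'\,\mathbf x_1/\sin t+(I_n-cB)^{-1}\mathbf G.
$$
Since $c^j=\cos j\gamma+O(t^2)$, relation (11) holds with $\mathbf l_t=0$ and $s_t=1/\sin t$.

*Step 2: The limit of the statistic.* Almost surely, $D\mathbf G$ lies in the open set $\mathbb R^n\setminus N^*$. Then so do $\mathbf W_t$ and, by invariance, $\mathbf U_t$ for small $t$. Equivariance and continuity give
$$
\check\Omega(\mathbf U_t)=\check\Omega(\mathbf W_t)\to\check\Omega(D\mathbf G),\qquad s_t^{-1}R\check\beta(\mathbf U_t)=R\hat\beta(\mathbf Z)+s_t^{-1}R\check\beta(\mathbf W_t)\to R\hat\beta(\mathbf Z).
$$
By (2), $s_t^{-2}T(\mu_0+\mathbf U_t)$ converges almost surely. The limit has the distribution of $\xi_{\gamma,D}$, because $Q^\rho\mathbf x$ is standard normal and independent of $\mathbf G$. Where the limit is positive, $T(\mu_0+\mathbf U_t)\to\infty$. Fatou's lemma and the scale invariance noted after (2) yield the second inequality in (7).

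Finally, $\operatorname{span}(E_\rho(\gamma))$ lies in $\mathfrak M$ but not in $\mathcal L$, so $R\hat\beta(E_\rho(\gamma)\mathbf x)\ne0$ almost surely. A nonsingular nonnegative definite matrix has a positive definite inverse, and the first inequality follows. ∎

## Appendix C: Proof for Section 4

**Proof of Corollary 4.1:** Since $X$ has full column rank, its $i$-th column belongs to $\mathcal L$ if and only if the $i$-th column of $R$ is zero. In case (a), let $i_0\le k_F$ index the first nonzero column of $R$. Then $\rho(0)=i_0-1$, and the column space of $E_{\rho(0)}(0)$ is spanned by column $i_0$ of $X$. In case (b), $\rho(\omega)=0$ and $E_0(\omega)$ consists of columns of $X$. Thus (6) holds in both cases, and Part 2 of Theorem 3.5 gives (5). ∎

## References

Andrews, D. W. K. (1991). Heteroskedasticity and autocorrelation consistent covariance matrix estimation. *Econometrica* 59, 817–858.

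Andrews, D. W. K. and Monahan, J. C. (1992). An improved heteroskedasticity and autocorrelation consistent covariance matrix estimator. *Econometrica* 60, 953–966.

Bunzel, H. and Vogelsang, T. J. (2005). Powerful trend function tests that are robust to strong serial correlation, with an application to the Prebisch–Singer hypothesis. *Journal of Business & Economic Statistics* 23, 381–394.

Kiefer, N. M., Vogelsang, T. J. and Bunzel, H. (2000). Simple robust testing of regression hypotheses. *Econometrica* 68, 695–714.

Krämer, W., Kiviet, J. and Breitung, J. (1990). The null distribution of the F-test in the linear regression model with autocorrelated disturbances. *Statistica* 50, 503–509.

Newey, W. K. and West, K. D. (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. *Econometrica* 55, 703–708.

Pötscher, B. M. and Preinerstorfer, D. (2018). Controlling the size of autocorrelation robust tests. *Journal of Econometrics* 207, 406–431.

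Pötscher, B. M. and Preinerstorfer, D. (2019). Further results on size and power of heteroskedasticity and autocorrelation robust tests, with an application to trend testing. *Electronic Journal of Statistics* 13, 3893–3942. arXiv:1708.08688. Result numbers refer to the version of April 2019.

Pötscher, B. M. and Preinerstorfer, D. (2021). Valid heteroskedasticity robust testing. arXiv:2104.12597.

Pötscher, B. M. and Preinerstorfer, D. (2024). A necessary and sufficient condition for size controllability of heteroskedasticity robust test statistics. arXiv:2412.17470, version of June 2026.

Preinerstorfer, D. and Pötscher, B. M. (2016). On size and power of heteroskedasticity and autocorrelation robust tests. *Econometric Theory* 32, 261–358.

Vogelsang, T. J. (1998). Trend function hypothesis testing in the presence of serial correlation. *Econometrica* 66, 123–148.
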